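\documentclass{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matQ}{\mathbb{Q}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matF}{\mathbb{F}}
\newcommand{\matH}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Counting the Lie cusps \\ of spin hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A torus cusp of a spin hyperbolic manifold is either \emph{Lie} or \emph{bounding}. We prove that there is a cusped spin hyperbolic $n$-manifold with torus cusps, exactly $k$ of which are Lie, if and only if $n\geq 5$ or $k$ is even. In these cases every commensurability class of cusped arithmetic hyperbolic $n$-manifolds contains an example. The case $k=0$, previously known for $n\leq 8$, answers two questions of Martelli and Reid.

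We also show that every cusped arithmetic hyperbolic manifold has a finite cover with two spin structures, such that the spectrum of the Dirac operator is discrete for one and equal to $\mathbb R$ for the other.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a \emph{cusped} hyperbolic $n$-manifold, that is, a connected, complete, non-compact one of finite volume. We say that $M$ has \emph{torus cusps} if each cusp cross-section is a flat $(n-1)$-torus $T$. A spin structure on such a manifold sorts the cusps into two types:
\begin{itemize}
\item a cusp is \emph{Lie} if $T$ inherits the spin structure of its translation-invariant framing;
\item it is \emph{bounding} otherwise, and then the spin structure of $T$ extends over $D^2\times T^{n-2}$ for a suitable identification of $T$ with the boundary.
\end{itemize}

B\"ar \cite{B} discovered that these types govern the spectrum of the Dirac operator.

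\begin{thm}[B\"ar] \label{Bar:thm}
On a spin hyperbolic manifold with torus cusps, the Dirac operator has discrete spectrum if no cusp is Lie, and has spectrum $\matR$ otherwise.
\end{thm}

B\"ar also treated the dimensions $n=2,3$. There the number of Lie cusps is even for bordism reasons, and every orientable $M$ has a spin structure without Lie cusps. In higher dimensions, Martelli and Reid \cite{MR} found examples with at least one Lie cusp for all $n$, and examples with no Lie cusp for $n\leq 8$. The latter are built from right-angled polytopes, which explains the bound on $n$. They asked whether examples with no Lie cusp exist for $n\geq 9$, or equivalently whether some hyperbolic $n$-manifold with torus cusps has a spinnable Dehn filling \cite[Questions 1 and 2]{MR}. We know of no later progress on these questions. We answer them here, and in fact determine all the possible numbers of Lie cusps in all dimensions.

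\begin{thm} \label{main:thm}
Let $n\geq 2$ and $k\geq 0$ be integers.
\begin{enumerate}
\item If $k$ is even, every cusped arithmetic hyperbolic $n$-manifold is finitely covered by a spin manifold with torus cusps, exactly $k$ of which are Lie.
\item If $k$ is odd and $n\geq 5$, every cusped arithmetic hyperbolic $n$-manifold is commensurable with a spin manifold with torus cusps, exactly $k$ of which are Lie.
\item If $k$ is odd and $n\leq 4$, no spin hyperbolic $n$-manifold with torus cusps, arithmetic or not, has exactly $k$ Lie cusps.
\end{enumerate}
\end{thm}

When all the cusps are to have the same type, we can go beyond arithmetic manifolds.

\begin{thm} \label{virtual:thm}
Let $X$ be a cusped hyperbolic $n$-manifold, $n\geq 2$.
\begin{enumerate}
\item Some finite cover $M$ of $X$ has torus cusps and a spin structure for which all the cusps are Lie.
\item Suppose that $X$ is arithmetic, or that a finite index subgroup of $\pi_1(X)$ embeds in a right-angled Artin group. Then $M$ can be chosen to carry a second spin structure, for which all the cusps are bounding.
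\end{enumerate}
\end{thm}

By \cite{HW}, the hypothesis in (2) holds whenever $\pi_1(X)$ is commensurable with a reflection group. If all the cusps are bounding, we can truncate them and cap them off with copies of $D^2\times T^{n-2}$ to get a closed spin manifold, which is a Dehn filling in the sense of \cite{MR}. Together with Theorem \ref{Bar:thm}, this gives the following.

\begin{cor} \label{dirac:cor}
For all $n\geq 2$, every cusped arithmetic hyperbolic $n$-manifold has a finite cover $M$ with torus cusps such that:
\begin{enumerate}
\item the Dirac operator of $M$ has discrete spectrum for one spin structure, and spectrum $\matR$ for another;
\item $M$ has a spinnable Dehn filling.
\end{enumerate}
\end{cor}

The proof of Theorem \ref{virtual:thm} is elementary. Its main point is that an integral cohomology class can be used to make bounding, in a cyclic cover, all the cusps on which it is non-zero. For Theorem \ref{main:thm} we use a relative form of this fact to carry the Lie cusps of a surface up a chain of totally geodesic submanifolds. Such chains come from the embedding method of Kolpakov, Reid and Slavich \cite{KRS}. They were used to obstruct spin structures in \cite{MRiS}, and Chen \cite{C1,C2} exploited chains with non-trivial normal bundles, as we do when $k$ is odd.

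\section{The Lie case} \label{Lie:section}

\subsection{Preliminaries} \label{prelim:subsection}
We regard $\matH^n$ as one sheet of the hyperboloid $\ip xx=-1$ in a real quadratic space of signature $(n,1)$. A point at infinity is represented by an isotropic vector $v$ with $\ip vx<0$ for $x\in\matH^n$. The form is positive semidefinite on $v^\perp$ with radical $\matR v$, and we write $|y|=\sqrt{\ip yy}$ for $y\in v^\perp$. For $z\in v^\perp$ set
$$E_{v,z}(y)=y-\ip yv z+\ip yz v-\tfrac12\ip zz\ip yv v.$$
These are the unipotent isometries fixing $v$. They form a group $U_v\cong v^\perp/\matR v$, which acts by translations on the horospheres centred at $v$. A cusped manifold has torus cusps exactly when each of its cusp subgroups lies in some $U_v$.

Let $\Spin^+(n,1)\to\SO^+(n,1)$ be the spin double cover, with kernel $\{\pm1\}$. A \emph{lift} of a subgroup $G<\SO^+(n,1)$ is a homomorphism $s\colon G\to\Spin^+(n,1)$ that is a section of this cover. If $\chi\colon G\to\{\pm1\}$ is a character, then $\chi s$ is another lift. The simply connected group $U_v$ has a unique continuous lift $g\mapsto\hat g$, and $\hat g$ is unipotent in every finite-dimensional representation of $\Spin^+(n,1)$. Given a lift $s$ of $G$, we define the \emph{sign} $\varepsilon_s(g)=\pm1$ of a unipotent element $g\in G$ by
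$$s(g)=\varepsilon_s(g)\,\hat g.$$
The sign is invariant under conjugation in $G$ and is a character on each $G\cap U_v$. Moreover $\varepsilon_{\chi s}=\chi\varepsilon_s$.

Suppose that $M=\matH^n/G$ is an oriented manifold with torus cusps. Its oriented orthonormal frame bundle is $G\backslash\SO^+(n,1)$, and its spin structures are the double covers $s(G)\backslash\Spin^+(n,1)$, where $s$ runs over the lifts of $G$. The translation-invariant framing of the cross-section at $v$, completed by the unit normal, is a $U_v$-orbit of frames. It lifts to the double cover if and only if $s(g)=\hat g$ for all $g \in G\cap U_v$. So \emph{a cusp is Lie if and only if $\varepsilon_s$ is trivial on its cusp subgroup.}

We need the same language for totally geodesic submanifolds. Let $2\leq j\leq n$. We call $G<\SO^+(n,1)$ \emph{toral of dimension $j$} if it acts freely and properly discontinuously on a subspace $\matH^j\subset\matH^n$, the quotient is a cusped $j$-manifold, and the cusp subgroups consist of unipotent elements of $\SO^+(n,1)$. The quotient may be non-orientable, and $G$ may act non-trivially in the directions normal to $\matH^j$. Lifts always take values in $\Spin^+(n,1)$. We say that a cusp of $\matH^j/G$ is \emph{Lie} for $s$ if $\varepsilon_s$ is trivial on its cusp subgroup, and \emph{bounding} otherwise.

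\subsection{The proof of Theorem \ref{virtual:thm}(1)}
We refine slightly the argument by which Long and Reid \cite{LR2} show that $X$ is virtually spinnable. By \cite{McRS}, after passing to a finite cover we may suppose that $X=\matH^n/\Gamma$ is orientable and has torus cusps. Left multiplication on the Clifford algebra embeds $\Spin^+(n,1)$ in some $\GL(r,\matR)$ and sends $-1$ to $-I$. The preimage $\tilde\Gamma$ of $\Gamma$ is finitely generated, so it lies in $\GL(r,R)$ for a finitely generated ring $R\subset\matR$ containing $\frac12$.

The quotient of $R$ by a maximal ideal is a finite field of odd characteristic. Let $\Delta<\tilde\Gamma$ be the kernel of reduction to this field, a subgroup of finite index. No element of $\Delta$ has characteristic polynomial $(x+1)^r$. Hence $\Delta$ contains neither $-1$ nor any element $-\hat g$. It follows that $\Delta=s(G)$ for a finite index subgroup $G<\Gamma$ and a lift $s$ with $\varepsilon_s\equiv 1$. \qed

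\medskip

Note that all the cusps remain Lie when $s$ is restricted to a finite index subgroup of $G$.

\section{The bounding case} \label{bounding:section}
Here we prove Theorem \ref{virtual:thm}(2). The two lemmas below are stated in a relative form that will be needed in \S\ref{mixed:section}.

\subsection{The cyclic cover trick}
For Theorem \ref{virtual:thm} only the case $H=\{1\}$, $G^0=G$ of the next lemma is used.

\begin{lemma} \label{cyclic:lemma}
Let $G$ be a toral group with a lift $s$. Suppose that $G=HG^0$, where $G^0$ is a normal subgroup of finite index containing all the cusp subgroups, and $H$ is a subgroup such that $H/(H\cap G^0)$ is an elementary abelian $2$-group. Suppose also that each cusp subgroup has non-zero image under some homomorphism $G^0\to\matQ$ that vanishes on $H\cap G^0$.

Then some finite index subgroup of $G$ containing $H$ has a lift that agrees with $s$ on $H$ and for which all the cusps are bounding.
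\end{lemma}

\begin{proof}
The homomorphisms $G^0\to\matQ$ that vanish on $H\cap G^0$ form a finite-dimensional vector space, on which $H/(H\cap G^0)$ acts by conjugation. Commuting involutions are simultaneously diagonalisable. So this space has a basis $\phi_1,\ldots,\phi_r$ of integer-valued homomorphisms, each preserved up to sign by every element of $H$.

We construct finite index subgroups $G=G_0>G_1>\cdots>G_r$ containing $H$, and lifts $s_i$ of $G_i$ that agree with $s_0=s$ on $H$, with the following property: a cusp subgroup of $G_i$ is bounding for $s_i$ if one of $\phi_1,\ldots,\phi_i$ is non-zero on it. Every cusp subgroup of $G_r$ has finite index in one of $G$, so $G_r$ and $s_r$ will be as required.

Suppose that $G_{i-1}$ and $s_{i-1}$ are given. Put $K=G_{i-1}\cap G^0$, so that $G_{i-1}=HK$. For a cusp subgroup $P$ of $G_{i-1}$ write $\phi_i(P)=d_P\matZ$ with $d_P\geq0$. The number $d_P$ depends only on the conjugacy class of $P$, so there is a positive integer $d$ divisible by all the non-zero numbers $2d_P$. The group $K'=K\cap\phi_i^{-1}(d\matZ)$ is normalised by $H$. We define
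$$G_i=HK',\qquad \chi(hg)=(-1)^{\phi_i(g)/d}\quad (h\in H,\ g\in K').$$
The map $\chi$ is well defined because $\phi_i$ vanishes on $H\cap K$, and it is a character of $G_i$ because $H$ preserves $\phi_i$ up to sign. It is trivial on $H$. We set $s_i=\chi\, s_{i-1}|_{G_i}$.

Since $G_i\cap K=K'$, the cusp subgroups of $G_i$ are the groups $P\cap K'$. If $d_P=0$, then $P\cap K'=P$ and $\chi$ is trivial on $P$, so the type of the cusp does not change. If $d_P\neq0$, pick $g\in P$ with $\phi_i(g)=d_P$ and put $g'=g^{d/d_P}\in P\cap K'$. Then $\chi(g')=-1$, while $\varepsilon_{s_{i-1}}(g')=1$ because $d/d_P$ is even. Thus $\varepsilon_{s_i}(g')=-1$ and the cusp is bounding.
\end{proof}

\subsection{Cusped arithmetic manifolds} \label{arithmetic:subsection}
Let $L$ be an isotropic integral lattice of signature $(n,1)$. We write $\Lambda_L$ for the group of isometries of $L$ that preserve $\matH^n$, and $\Lambda_L(N)$ for the kernel of its action on $L/NL$. The group $\Lambda_L$ has finite covolume \cite{BHC}. Its parabolic fixed points are given by the primitive isotropic vectors $v\in L$ with the sign convention of \S\ref{prelim:subsection}. We call these the \emph{cusp vectors}; they fall into finitely many orbits.

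A cusped hyperbolic manifold is \emph{arithmetic} when its fundamental group is, up to conjugacy, commensurable with some $\Lambda_L$; see \cite[\S\S1, 4]{KRS}. The commensurability class depends only on the rational form $L\otimes\matQ$ up to a positive scalar. That form is the sum of a hyperbolic plane and a positive definite diagonal form, and after scaling we may suppose that one diagonal entry is $2$. We may therefore take $L$ to be an orthogonal sum
\begin{equation} \label{L:eq}
L=L_2\oplus\matZ e_3\oplus\cdots\oplus\matZ e_n,\qquad \ip{e_i}{e_i}>0,
\end{equation}
where $L_2$ is the lattice of traceless integral $2\times2$ matrices with $\ip xy=\tr(xy)$. Indeed $L_2$ is the sum of a hyperbolic plane and a line spanned by a vector of square $2$.

We will use two elementary facts. First, call an isometry \emph{quasi-unipotent} if all its eigenvalues are roots of unity. The elements of $\Lambda_L$ that have finite order or fix a cusp vector are quasi-unipotent. So if all the quasi-unipotent elements of a finite index subgroup are unipotent, that subgroup defines a manifold with torus cusps. By Minkowski's lemma this holds for $\Lambda_L(N)$ when $N\geq3$, and in that case we also have $\Lambda_L(N)<\SO^+(n,1)$.

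Second, if $v$ is a cusp vector and $y,y'\in L\cap v^\perp$, then
\begin{equation} \label{short:eq}
y\equiv y' \bmod NL\quad\text{and}\quad |y|+|y'|<N\qquad\Longrightarrow\qquad y-y'\in N\matZ v.
\end{equation}
Indeed the square of $(y-y')/N\in L\cap v^\perp$ is a non-negative integer less than $1$.

\subsection{Counting hyperplanes}
The homomorphisms required by Lemma \ref{cyclic:lemma} will be intersection numbers with totally geodesic hypersurfaces in a congruence cover, an idea that goes back to Millson \cite{Mi}.

\begin{lemma} \label{hyperplane:lemma}
Let $L=L'\oplus\matZ u$ be an orthogonal decomposition of an isotropic integral lattice of signature $(m,1)$, with $m\geq2$ and $\ip uu>0$. Let $\tau\in\Lambda_L$ be the reflection in $u^\perp$. Every sufficiently large prime $p$ has the following property. For each cusp vector $v$ there is a homomorphism $\phi\colon\Lambda_L(p)\to\matZ$ that is non-zero on the stabiliser of $v$ and vanishes on all the elements commuting with $\tau$.
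\end{lemma}

\begin{proof}
Let $w\in L$ have positive square, and let $\mathcal O_w$ be its orbit under $\Lambda_L(p)$. The hyperplanes $y^\perp$ with $y\in\mathcal O_w$ form a locally finite family in $\matH^m$. Let $\theta$ be the characteristic function of $(0,\infty)$, and for $x,x'\in\matH^m$ consider the finite sum
$$c_w(x,x')=\sum_{y\in\mathcal O_w}\big(\theta(\ip y{x'})-\theta(\ip yx)\big).$$
It is $\Lambda_L(p)$-invariant and satisfies $c_w(x,x')+c_w(x',x'')=c_w(x,x'')$. Hence $\phi_w(g)=c_w(x,gx)$ does not depend on $x$ and is a homomorphism $\Lambda_L(p)\to\matZ$. Since $\tau$ normalises $\Lambda_L(p)$, we have $\phi_{\tau w}(g)=\phi_w(\tau g\tau)$. Therefore $\phi=\phi_w-\phi_{\tau w}$ vanishes on the elements commuting with $\tau$. It remains to choose $w$.

There are finitely many orbits of cusp vectors. So there is a number $R$ such that for each cusp vector $v$ the lattice $L\cap v^\perp$ has a basis $v,w_1,\ldots,w_{m-1}$ with $0<|w_i|\leq R$. Let $p>2R$ be a prime that does not divide $2\det L$, and fix $v$. In the non-degenerate quadratic space $L/pL$ the vector $v$ is isotropic and $u$ is not, so they are linearly independent. The image of $L\cap v^\perp$ in $L/pL$ is the hyperplane orthogonal to $v$, and hence it is not orthogonal to $u$. Thus one of the generators $w_1,\ldots,w_{m-1},w_1+v$ of $L\cap v^\perp$ is a vector $w$ with
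$$0<|w|\leq R,\qquad \ip wu\not\equiv0\bmod p.$$

By \eqref{short:eq}, all the vectors of $\mathcal O_w\cap v^\perp$ lie in $w+\matZ v$. If $\mathcal O_{\tau w}\cap v^\perp$ is empty, put $z=2pw$. Otherwise it contains a vector $w'$, and by \eqref{short:eq} it is contained in $w'+\matZ v$. Modulo $p$ the difference $w'-w\equiv\tau w-w$ is a non-zero multiple of $u$, so $w'-w\notin\matZ v$. Thus $w$ and $w'$ are distinct vectors of the same length in the Euclidean space $v^\perp/\matR v$, and we put $z=2p(w-w')$. In both cases $g=E_{v,z}$ belongs to $\Lambda_L(p)$, and
$$\ip yz>0\ \text{ for } y\in\mathcal O_w\cap v^\perp,\qquad \ip yz<0\ \text{ for } y\in\mathcal O_{\tau w}\cap v^\perp.$$

We compute $\phi(g)$ using a point $x\in\matH^m$ with $|\ip xv|<1/R$. If $y\in\mathcal O_w\cup\mathcal O_{\tau w}$ is not orthogonal to $v$, then every $x'\in \matH^m\cap y^\perp$ satisfies $|\ip{x'}v|\geq|\ip yv|/\sqrt{\ip yy}\geq1/R$. So $y^\perp$ misses the horosphere centred at $v$ through $x$ and $gx$, and $y$ contributes nothing. For $y\in v^\perp$ we have
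$$\ip y{gx}=\ip yx+\ip yz\,|\ip xv|.$$
Hence all the terms of $\phi_w(g)$ are non-negative and all those of $\phi_{\tau w}(g)$ are non-positive. Finally $\ip w{g^ix}$ increases from $-\infty$ to $+\infty$ with $i\in\matZ$, so some $y=g^{-i}w$ contributes $1$ to $\phi_w(g)$. We conclude that $\phi(g)>0$.
\end{proof}

\subsection{The proof of Theorem \ref{virtual:thm}(2)} \label{virtual:subsection}
Write $X=\matH^n/\Gamma$, and let $P_1,\ldots,P_c$ represent the conjugacy classes of cusp subgroups. We claim that for each $i$ there are a finite index subgroup $K_i<\Gamma$ and a homomorphism $\phi_i\colon K_i\to\matQ$ that is non-zero on $P_i\cap K_i$.

If $X$ is arithmetic, this follows from Lemma \ref{hyperplane:lemma} with $K_i=\Gamma\cap\Lambda_L(p)$. In the other case $\Gamma$ has a finite index subgroup that is RFRS, by Agol \cite[\S2]{A}. Such a group has a descending chain of finite index subgroups $N_l$, starting from the whole group and with trivial intersection, in which $N_{l+1}$ contains the kernel of $N_l\to H_1(N_l,\matQ)$. A non-trivial element lies in some $N_l\setminus N_{l+1}$, so it is non-zero in $H_1(N_l,\matQ)$. This proves the claim.

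Let $G$ be a normal subgroup of finite index in $\Gamma$ contained in all the $K_i$ and in the subgroup given by Theorem \ref{virtual:thm}(1). Then $G$ has a lift $s$ for which all the cusps are Lie. Every cusp subgroup of $G$ is conjugate in $\Gamma$ to some $P_i\cap G$, and the corresponding conjugate of $\phi_i|_G$ is non-zero on it. Lemma \ref{cyclic:lemma}, with $H=\{1\}$ and $G^0=G$, gives a finite index subgroup of $G$ with a lift for which all the cusps are bounding. The restriction of $s$ is the other spin structure. \qed

\section{The mixed case} \label{mixed:section}
We now prove Theorem \ref{main:thm}. For the existence statements we need the following result of Bergeron, Haglund and Wise \cite[Corollary 1.12 and the final remark]{BHW}, in the form recorded in \cite[\S6]{KRS}.

\begin{thm}[Bergeron -- Haglund -- Wise] \label{BHW:thm}
Every geometrically finite subgroup of a non-cocompact arithmetic lattice in $\mathrm{Isom}(\matH^m)$ is closed in the profinite topology of the lattice.
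\end{thm}

\subsection{Going up one dimension}
Fix $L$ as in \eqref{L:eq} and write $\Lambda=\Lambda_L$. The sublattices $L_j=L_2\oplus\matZ e_3\oplus\cdots\oplus\matZ e_j$ define a chain of subspaces $\matH^2\subset\matH^3\subset\cdots\subset\matH^n$. We call an odd prime \emph{large} if it satisfies the conclusion of Lemma \ref{hyperplane:lemma} for all the decompositions $L_j=L_{j-1}\oplus\matZ e_j$ with $3\leq j\leq n$.

We say that a finite index subgroup $\Gamma<\Lambda\cap\SO^+(n,1)$ is \emph{admissible} if it is toral of dimension $n$ and, for some large prime $p$, its image in $\GL(L/pL)$ is an elementary abelian $2$-group. A unipotent matrix has odd order modulo $p$, so all the cusp subgroups of such a $\Gamma$ lie in $\Lambda(p)$. We set
$$\Gamma_j=\{g\in\Gamma: ge_i=\pm e_i\text{ for all } i>j\}.$$
The group $\Gamma_j$ acts freely on $\matH^j$, and restriction to $L_j$ identifies it with a finite index subgroup of $\Lambda_{L_j}$. It is toral of dimension $j$. For $j\geq 3$ the stabiliser of $\matH^{j-1}$ in $\Gamma_j$ is $\Gamma_{j-1}$.

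\begin{prop} \label{up:prop}
Let $\Gamma$ be admissible and $3\leq j\leq n$. If a finite index subgroup $H<\Gamma_{j-1}$ has a lift $s$ with exactly $k$ Lie cusps, then so does some finite index subgroup of $\Gamma_j$.
\end{prop}

\begin{proof}
Write $\Sigma=\matH^{j-1}/H$ and $u=e_j$. We will embed $\Sigma$ in a $j$-manifold whose cusps are all bounding, and then modify the lift along $\Sigma$.

\smallskip
\emph{Step 1: extending the lift.} Let $\tilde\Gamma_{j-1}<\tilde\Gamma_j$ be the preimages of $\Gamma_{j-1}<\Gamma_j$ in $\Spin^+(n,1)$. The group $\tilde\Gamma_j$ is finitely generated and linear, so it has a finite index subgroup $\Delta$ with $-1\notin\Delta$. This subgroup acts faithfully on $\matH^j$ as an arithmetic lattice. Its subgroup $\Delta\cap s(H)$ acts on a hyperplane with finite covolume, so it is geometrically finite.

By Theorem \ref{BHW:thm}, the group $\Delta\cap s(H)$ is closed in the profinite topology of $\Delta$, and hence in that of $\tilde\Gamma_j$. The same is true of $s(H)$, which is a finite union of its cosets. Since $s(H)$ has finite index in $\tilde\Gamma_{j-1}$, there is a finite index subgroup $\tilde G_1<\tilde\Gamma_j$ with $\tilde G_1\cap\tilde\Gamma_{j-1}=s(H)$. In particular $-1\notin\tilde G_1$. The image $G_1<\Gamma_j$ of $\tilde G_1$ therefore has a lift extending $s$, and $G_1\cap\Gamma_{j-1}=H$.

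\smallskip
\emph{Step 2: embedding $\Sigma$ and separating its cusps.} Let $v_1,\ldots,v_c\in L_{j-1}$ be cusp vectors representing the cusps of $\Sigma$. Each $E_{v_i,2u}$ lies in $\Lambda$ and fixes $e_{j+1},\ldots,e_n$, so there is an integer $b>0$ with $E_{v_i,bu}\in G_1$ for all $i$. Put $a=\ip uu$, choose a multiple $N>2a$ of $ab$, and let
$$G_2=\{g\in G_1: gu\equiv\pm u\bmod NL\}.$$
This is a finite index subgroup containing $H$. For $g\in G_2$ we have $\ip{gu}u\equiv\pm a\bmod N$, which excludes $|\ip{gu}u|<a$. So $g\matH^{j-1}$ is disjoint from $\matH^{j-1}$ unless $g\in H$, and $\Sigma$ is properly embedded in $\matH^j/G_2$.

Suppose that $gv_i=v_l$ with $g\in G_2$. Both $u$ and $gu$ lie in $v_l^\perp$, so \eqref{short:eq} gives $gu\in\pm u+N\matZ v_l$. The isometry $E_{v_l,bu}$ fixes $v_l$ and sends $u$ to $u+abv_l$, so one of its powers $E$ satisfies $Egu=\pm u$. Then $Eg\in G_1\cap\Gamma_{j-1}=H$ and $Egv_i=v_l$, whence $i=l$. Thus distinct cusps of $\Sigma$ lie in distinct cusps of $\matH^j/G_2$. Both conclusions persist for every finite index subgroup of $G_2$ containing $H$.

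\smallskip
\emph{Step 3: making all the cusps bounding.} Let $p$ be the prime in the definition of admissibility and put $G^0=G_2\cap\Lambda(p)$. This group is normal in $HG^0$ and contains its cusp subgroups, and $H/(H\cap G^0)$ is an elementary abelian $2$-group. Restriction to $L_j$ identifies $G^0$ with a finite index subgroup of $\Lambda_{L_j}(p)$, and $H$ commutes with the reflection in $u^\perp$. By Lemma \ref{hyperplane:lemma}, each cusp subgroup has non-zero image under some homomorphism $G^0\to\matZ$ that vanishes on $H\cap G^0$.

We apply Lemma \ref{cyclic:lemma} to $HG^0$ and the lift from Step 1. We obtain a finite index subgroup $G<G_2$ containing $H$, and a lift $s'$ of $G$ extending $s$, for which all the cusps of $M=\matH^j/G$ are bounding.

\smallskip
\emph{Step 4: twisting along $\Sigma$.} Let $\alpha\colon G\to\{\pm1\}$ be the character given by the mod $2$ intersection number with the hypersurface $\Sigma\subset M$, which may be one-sided. We count the Lie cusps of the lift $\alpha s'$. A cusp of $M$ that contains no cusp of $\Sigma$ has a cross-section disjoint from $\Sigma$, so it remains bounding.

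By Step 2, any other cusp of $M$ contains exactly one cusp of $\Sigma$. A sufficiently deep cross-section then meets $\Sigma$ in a single flat subtorus of codimension one. Let $P<G$ and $Q=P\cap H$ be the fundamental groups of the cross-section and of the subtorus. We have $P/Q\cong\matZ$, and $\alpha|_P$ is the only non-trivial character $P\to\{\pm1\}$ that is trivial on $Q$.

The cusp is Lie for $\alpha s'$ if and only if $\varepsilon_{s'}|_P=\alpha|_P$. Since $\varepsilon_{s'}|_P$ is non-trivial by Step 3, this happens if and only if $\varepsilon_{s'}|_Q=\varepsilon_s|_Q$ is trivial. So the Lie cusps of $\alpha s'$ are in bijection with those of $s$.
\end{proof}

Since $\Gamma_n=\Gamma$, it now suffices to produce $k$ Lie cusps on a surface. There we can change the type of any two cusps, and of no others, by multiplying the lift by the character dual to a proper arc joining them. So the only difficulty is the parity.

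\subsection{The proof of Theorem \ref{main:thm}(1)}
Let $X$ be a cusped arithmetic manifold, with $\pi_1(X)$ commensurable with $\Lambda$. For a large prime $p$ the group $\Gamma=\pi_1(X)\cap\Lambda(p)$ is admissible. The subgroup $\Gamma_2$ fixes every $e_i$ and so lies in $\SO^+(2,1)$. Choose a finite index subgroup $H<\Gamma_2$ such that $\matH^2/H$ has at least $k$ cusps. The lifts of $H$ are the usual spin structures on this orientable surface.

A spin structure on the closed surface obtained by filling in the punctures restricts to one with no Lie cusp. Since $k$ is even, we can change the type of exactly $k$ cusps, as in \cite{B}. We conclude by applying Proposition \ref{up:prop} for $j=3,\ldots,n$. \qed

\subsection{A twisted punctured torus}
Suppose now that $n\geq5$. To get odd parity we let a surface group act non-trivially on three normal directions. The matrices
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad B=\begin{pmatrix}1&1\\1&2\end{pmatrix}$$
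freely generate a group $F<\SL(2,\matZ)$, which maps isomorphically onto the commutator subgroup of $\PSL(2,\matZ)$. It acts on $L_2$ by conjugation, denoted by $\Ad$. The quotient $\matH^2/F$ is the classical modular punctured torus, whose cusp subgroup is generated by
$$[A,B]=\begin{pmatrix}-7&6\\-6&5\end{pmatrix}.$$

Let $q\colon F\to Q_8$ be the homomorphism to the quaternion group with $q(A)=\mathbf i$ and $q(B)=\mathbf j$. We identify the imaginary quaternions isometrically with the real span of $e_3,e_4,e_5$, so that $\mathbf i,\mathbf j,\mathbf{ij}$ are multiples of these three vectors. Conjugation by $q(h)$ is then a diagonal matrix $\lambda(h)$. It is the identity if $q(h)=\pm1$, and otherwise it changes the signs of two coordinates. We obtain an injective homomorphism
$$\rho\colon F\to\Lambda\cap\SO^+(n,1),\qquad \rho(h)=\Ad(h)\oplus\lambda(h)\oplus I_{n-5}.$$
Since $\lambda([A,B])=I$, the group $\rho(F)$ is toral of dimension $2$.

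\begin{lemma} \label{twisted:lemma}
The group $\rho(F)$ has the following properties.
\begin{enumerate}
\item It has a lift for which its only cusp is Lie.
\item For some $N\geq 3$, every quasi-unipotent element of $\rho(F)\Lambda(N)$ is unipotent.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroups $\Spin^+(2,1)=\SL(2,\matR)$ and $\Spin(3)$ of $\Spin^+(n,1)$ commute and share the element $-1$. The second is the group of unit quaternions, so $s(\rho(h))=h\cdot q(h)$ is a lift. Since $[\mathbf i,\mathbf j]=-1$, it sends $\rho([A,B])$ to $-[A,B]\in\SL(2,\matR)$, which is unipotent. This proves (1).

For (2) we examine the trace $t$ of an element $h\in F$. Modulo $2$, the matrices $A$ and $B$ have order $3$ and are inverse to each other. So either $t$ is odd or $h\equiv I\bmod2$. In the second case the diagonal entries of $h$ have product $1$ modulo $4$, and $t\equiv2\bmod4$. Thus $t$ is never divisible by $4$.

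The traces of $A$, $B$ and $AB$ are $3$, $3$ and $6$, so these three matrices have square $-I$ modulo $3$. Hence reduction modulo $3$ factors through $q$, with $-1\in Q_8$ going to $-I$. If $q(h)=\pm1$, it follows that $\rho(h)\in\Lambda(3)$. Otherwise $h^2\equiv-I\bmod3$, so $3$ divides $t$, and
$$\tr\rho(h)=(t^2-1)-1+(n-5)=t^2+n-7.$$

An integer that is a square modulo every prime is a perfect square. So we can choose a multiple $N$ of $48$ such that $0$, $1$ and $4$ are the only integers in $[6-2n,8]$ that are squares modulo $N$. Let $g\in\rho(h)\Lambda(N)$ be quasi-unipotent, and suppose that $q(h)\neq\pm1$. Since $|\tr g|\leq n+1$, the integer $r=\tr g-n+7$ lies in $[6-2n,8]$, and $r\equiv t^2\bmod N$. Therefore $r\in\{0,1,4\}$, and in fact $r=0$ because $3$ divides $t$. But then $16$ divides $t^2$, which is impossible. So $q(h)=\pm1$, and $g$ lies in $\Lambda(3)$ and is unipotent.
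\end{proof}

\subsection{The proof of Theorem \ref{main:thm}(2)}
Let $k$ be odd, and let $\Lambda$ represent the given commensurability class. Choose a large prime $p>3$ with $p\equiv3\bmod8$, such that the odd number $c=(p^2-1)/8$ is at least $k$. The group $\PSL(2,\matF_p)$ is perfect, so $F$ maps onto it. It has order $4pc$ and contains a Klein four-group. Let $F'<F$ be the preimage of this four-group; it has index $pc$.

The image of $[A,B]$ has order $p$, so it lies in no conjugate of the four-group, and all its orbits on $F/F'$ have length $p$. Hence the surface $\matH^2/\rho(F')$ has $c$ cusps. They are all Lie for the restriction of the lift in Lemma \ref{twisted:lemma}(1). Since $c-k$ is even, $\rho(F')$ has another lift with exactly $k$ Lie cusps.

Now set $\Gamma=\rho(F')\Lambda(Np)$, with $N$ as in Lemma \ref{twisted:lemma}(2). By that lemma $\Gamma$ is toral of dimension $n$. For $h\in F'$ both $\Ad(h)$ and $\lambda(h)$ have trivial square modulo $p$, so $\Gamma$ is admissible. The group $\rho(F')$ lies in $\Gamma_2$, and has finite index there because it is a lattice in $\matH^2$. We conclude again by applying Proposition \ref{up:prop} for $j=3,\ldots,n$. \qed

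\subsection{The proof of Theorem \ref{main:thm}(3)}
Let $M$ be a spin hyperbolic $n$-manifold with torus cusps, $k$ of which are Lie, and let $M_0$ be the compact manifold obtained by truncating the cusps. For $n=2,3$ the Lie torus is the non-zero element of $\Omega^{\Spin}_{n-1}\cong\matZ/2\matZ$, so $k$ is even. This is B\"ar's argument \cite{B}.

For $n=4$ the Lie torus is a spin boundary, and we use Rokhlin's theorem instead. Long and Reid \cite{LR1} showed that the signature of $M_0$ equals, up to sign, the sum of the $\eta$-invariants of the cusp cross-sections. A flat $3$-torus has the orientation-reversing isometry $x\mapsto-x$, so its $\eta$-invariant vanishes. Hence $M_0$ has signature $0$.

Let $W$ be the complement of an open tubular neighbourhood of a regular fibre in a rational elliptic surface. It is a spin manifold of signature $-8$, and its boundary is the Lie $3$-torus \cite[Chapter V]{K}. We attach a copy of $W$ to each Lie component of $\partial M_0$ and a copy of $D^2\times T^2$ to each bounding component, matching the spin structures. By Novikov additivity the resulting closed spin $4$-manifold has signature congruent to $8k$ modulo $16$. Rokhlin's theorem implies that $k$ is even. \qed

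\section{Final remarks and questions}
The manifolds built for Theorem \ref{main:thm} also carry a spin structure with no Lie cusp, by Step 3 in the proof of Proposition \ref{up:prop}. In particular, for every $n\geq5$ there is a hyperbolic $n$-manifold with two spin structures whose types differ at a single cusp, one with discrete Dirac spectrum and the other with spectrum $\matR$.

Theorem \ref{virtual:thm}(1) holds for every cusped hyperbolic manifold. The proof of Theorem \ref{virtual:thm}(2) needs the claim made in \S\ref{virtual:subsection}, namely that each cusp contributes to the first rational homology of some finite cover. We do not know whether this always holds.

\medskip
\noindent{\bf Question 1:}~{\em Does every cusped hyperbolic manifold have a finite cover with torus cusps and a spin structure for which all the cusps are bounding?}
\medskip

For odd $k$ we only obtain a manifold commensurable with the given one, because the sign changes in the definition of $\rho$ are not available in deep congruence subgroups.

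\medskip
\noindent{\bf Question 2:}~{\em Does every cusped arithmetic hyperbolic manifold of dimension $n\geq5$ have a finite cover with torus cusps and a spin structure with exactly one Lie cusp?}

\end{document}
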